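\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator{\Tet}{Tet}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[Whitehead doubles of arbitrary knots]
{The Strong Slope Conjecture for twisted generalized Whitehead doubles of arbitrary knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Motegi and Takata proved that the Strong Slope Conjecture passes from a knot to its twisted generalized Whitehead doubles, provided that the degree of its colored Jones polynomial has period at most two and obeys further conditions on signs or on small colors. We remove these hypotheses for all but finitely many twisting numbers, and we prove a converse. We then show that the exceptions cannot be avoided: there are knots which satisfy the conjecture, in the form assumed by those authors, and whose Whitehead doubles violate it for arbitrarily many twisting numbers. We also give conditions, valid for any period, under which there are no exceptions.
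\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a knot $K\subset S^3$ let $J_{K,n}(q)$ be the colored Jones function, normalized to be $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$ on the unknot. Its maximum degree $d_+[J_{K,n}]$ is expected to record slopes and Euler characteristics of surfaces in the exterior $E(K)$. By \cite{GL,G2} there are periodic functions $\rho,\xi,c\colon\Z\to\Q$ with
\[
d_+[J_{K,n}]=\tfrac14\rho(n)\,n^2+\tfrac12\xi(n)\,n+c(n)\qquad(n\gg0).
\]
The numbers $\rho(n)$ are the \emph{Jones slopes} of $K$. We call $(\rho(n),\xi(n))$ the \emph{Jones pair} of $K$ at $n$.

A possibly disconnected surface is \emph{essential} if its components are orientable, incompressible, boundary-incompressible and not boundary-parallel. Let $bs(K)\subset\Q\cup\{\infty\}$ be the set of boundary slopes of essential surfaces in $E(K)$. It is finite \cite{Hat}. If $S$ has slope $s\in\Q$, let $\sharp S$ be its number of sheets, that is, $|\partial S|$ times the denominator of $s$. We call $\chi(S)/\sharp S$ the \emph{ratio} of $S$ and put
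\[
X(K,s)=\{\chi(S)/\sharp S \mid S\subset E(K)\text{ is essential with boundary slope }s\}.
\]
We say that $K$ \emph{satisfies $SS(n)$} if $\xi(n)\in X(K,\rho(n))$.

\begin{conjecture}[\textbf{Slope Conjecture}, Garoufalidis \cite{G1}]
All Jones slopes of $K$ belong to $bs(K)$.
\end{conjecture}

\begin{conjecture}[\textbf{Strong Slope Conjecture}, Kalfagianni--Tran \cite{KT}]
Each Jones slope of $K$ equals $\rho(n)$ for some $n$ such that $K$ satisfies $SS(n)$.
\end{conjecture}

Both conjectures hold for torus knots and $B$--adequate knots \cite{G1,FKP,KT}, for graph knots \cite{BMT2}, and for families of pretzel and Montesinos knots \cite{LV,GLV}. Cables and connected sums are studied in \cite{KT,KT2,BMT2}, and Mazur doubles in \cite{BMT3}.

Let $\omega\ne0$ and $\tau$ be integers, and let $k_1\cup k_2$ be the two-bridge link $\calL_{(4\omega-1)/8\omega}$. Give the solid torus $E(k_1)$ exactly $\tau$ full twists and map it faithfully onto a neighborhood of $K$. The image of $k_2$ is the \emph{$\tau$--twisted, $\omega$--generalized Whitehead double} $W^\tau_\omega(K)$. Our sign conventions are those of \cite[Figure 1.1]{BMT}, so $W^0_1(K)$ is the untwisted negative Whitehead double. A knot satisfies the \emph{Sign Condition} if the sign of the leading coefficient of $J_{K,n}$ depends only on the parity of $n$.

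\begin{theorem}[{Baker--Motegi--Takata \cite[Theorems 1.6(2) and 1.7]{BMT}}]\label{thm:BMT}
Let $K$ satisfy $SS(1)$. Assume that $\rho,\xi,c$ have period at most $2$, that $\xi(1)\le0$, and that $\rho(1)\ne\tau$ if $\xi(1)=0$. Assume also one of the following.
\begin{enumerate}
\item[(a)] The quasi-polynomial above equals $d_+[J_{K,n}]$ for every $n$.
\item[(b)] $K$ satisfies the Sign Condition and $\omega>0$.
\end{enumerate}
Then $W^\tau_\omega(K)$ has a unique Jones slope and satisfies $SS(1)$.
\end{theorem}

Under (a) they also prove the analogue for the Slope Conjecture. The bound on the period, condition (a) and the Sign Condition each fail for some knots \cite{KT,BMT2}.

\subsection{Main Results}

We ask whether Theorem~\ref{thm:BMT} holds with no assumption on the period, the signs or the small colors. For a knot with one Jones slope the answer is that it does for all but finitely many $\tau$, and that exceptions occur.

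\begin{convention}
Throughout, $K$ is nontrivial and $W=W^\tau_\omega(K)$. Put
\[
(\hat\tau,\rho_\omega,\xi_\omega)=
\begin{cases}(\tau,\ 0,\ -1)&(\omega>0),\\
(\tau+\frac12,\ -4\omega,\ 2\omega+1)&(\omega<0).\end{cases}
\]
Let $\rho_K$ be the maximum of $\rho$ on the odd integers, and let $\calO_K$ be the set of odd integers at which it is attained. Put
\[
e_K=\tfrac12\Bigl(\max_{\calO_K}\xi-\min_{\calO_K}\xi\Bigr),\qquad
\bar\rho_K=\sup_{k\ge1}\frac{d_+[J_{K,2k+1}]}{k(k+1)}.
\]
The last quotients have upper limit $\rho_K$, so $\rho_K\le\bar\rho_K<\infty$.
\end{convention}

\begin{theorem}\label{thm:main}
Suppose that $\hat\tau\notin[\rho_K-e_K,\bar\rho_K]$. Then $W$ has a unique Jones slope.
\begin{enumerate}
\item If $\hat\tau>\bar\rho_K$, this slope is $\rho_\omega$, and $W$ satisfies $SS(n)$ for every $n$.
\item If $\hat\tau<\rho_K-e_K$, this slope is $\rho_\omega+4(\rho_K-\hat\tau)$, and it is a boundary slope of $W$ if $\rho_K\in bs(K)$. For $2n-1\in\calO_K$, the knot $W$ satisfies $SS(n)$ if $K$ satisfies $SS(2n-1)$. For $\omega>0$ the converse of the last implication also holds.
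\end{enumerate}
In particular, suppose that $K$ satisfies $SS(1)$ and has a unique Jones slope \textup(it suffices that $1\in\calO_K$\textup). Then there is a finite set of integers such that, for every $\tau$ outside it and every $\omega\ne0$, the knot $W^\tau_\omega(K)$ has a unique Jones slope and satisfies $SS(1)$.
\end{theorem}

Part (1) assumes neither conjecture for $K$. The next theorem shows that the finite set cannot be removed or bounded in size, and that an odd color is needed in the hypothesis.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For every $\ell$ there are a knot $K$, which has a unique Jones slope and satisfies $SS(1)$, and $\ell$ consecutive integers $\tau$, such that $W^\tau_\omega(K)$ violates the Strong Slope Conjecture for all $\omega>0$.
\item There is a knot $K'$, which has a unique Jones slope and satisfies $SS(2)$, such that $W^\tau_\omega(K')$ violates the Strong Slope Conjecture for all $\omega>0$ and all $\tau\le146$.
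\end{enumerate}
\end{theorem}

The reason for (1) is that, when $\tau$ is just below $\rho_K$, the degree of $J_{W,n}$ is governed by the odd colors at which $\xi$ is largest, and these need not include $1$. This suggests the right hypothesis for arbitrary $\tau$. Put
\begin{equation}\label{eq:g}
g_k=(-1)^{2\hat\tau k}\,q^{-\hat\tau k(k+1)}J_{K,2k+1}\in\Z[q^{\pm1}],\qquad
M_n=\max_{0\le k\le n}d_+[g_k].
\end{equation}
Call $\hat\tau$ \emph{regular} if $d_+[g_0+\dots+g_n]=M_n$ for all large $n$. Convergence of $\sum_kg_k$ refers to $\Z((q^{-1}))$.

\begin{theorem}\label{thm:all}
Suppose that $K$ satisfies $SS(m)$ for some $m\in\calO_K$ with $\xi(m)=\max_{\calO_K}\xi$. Let $\omega\neq0$ and $\tau$ be arbitrary.
\begin{enumerate}
\item If $\hat\tau$ is regular, or if $\sum g_k$ converges to a nonzero limit, then $W$ has a unique Jones slope and satisfies the Strong Slope Conjecture. If $K$ satisfies the Sign Condition, this applies to all $\omega>0$ and all $\tau$.
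\item Unless $\sum g_k$ converges to $0$, the knot $W$ satisfies $SS(n)$ for some $n$ at which its Jones slope is largest.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem~\ref{thm:all}(1) covers all the doubles in Theorem~\ref{thm:BMT}. This is clear in case (b). In case (a) we have $d_+[g_k]=(\rho_K-\hat\tau)k(k+1)+\xi(1)k$, so $\hat\tau$ is regular unless $\hat\tau=\rho_K$ and $\xi(1)=0$. In that event $\rho_K$ is the slope of an essential annulus, hence an integer, and $\tau=\rho(1)$ is excluded in Theorem~\ref{thm:BMT}.
\item Let $D$ be any diagram of $K$, with $c_+$ positive crossings and all-$B$ state surface $S_B$. The bound \cite[Lemma 5.4]{Li}, applied to the parallels of $D$, gives $2d_+[J_{K,n}]\le c_+(n^2-1)+\chi(S_B)(n-1)$. As $\chi(S_B)\le0$, we get $\bar\rho_K\le2c_+$. So $W$ satisfies the Strong Slope Conjecture whenever $\hat\tau>2c_+$.
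\item Two points remain open for the finitely many $\hat\tau$ that are not regular. We have not excluded that $\sum g_k$ converges to $0$, nor that $W$ has a second, smaller Jones slope. We know no example of either with $K$ nontrivial.
\end{enumerate}
\end{remark}

In \cite[Corollary 1.9]{BMT} only untwisted doublings with $\omega>0$ are iterated. The following allows all parameters.

\begin{corollary}\label{cor:iterate}
Let $K$ be built from nontrivial $B$--adequate knots and torus knots by cablings, connected sums and doublings $W^\tau_\omega$, with arbitrary parameters at each step. Then $K$ satisfies $SS(1)$, and every twisted generalized Whitehead double of $K$ satisfies the Strong Slope Conjecture.
\end{corollary}

We take from \cite{BMT} the state sum for $J_{W,n}$ and the catalogue of surfaces in the exterior of $k_1\cup k_2$, which rests on \cite{FH,HS}. The examples of Theorem~\ref{thm:sharp} start from the drop in degree of $J_{8_{20},n}$ at multiples of $3$. This drop is recorded in \cite{G1,KT}, and cancellations of this kind in pretzel knots were analyzed by Lee and van der Veen \cite{LV2}.

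\section{Colored Jones polynomials of generalized Whitehead doubles and their degrees}

Put $u=\rho_K-\hat\tau$. For $u>0$ and odd $m$ define
\begin{equation}\label{eq:eta}
\eta(m)=\max\{\xi(m-2i)-2ui\mid i\ge0,\ m-2i\in\calO_K\}.
\end{equation}
This section proves the following proposition, which makes no assumption on $K$.

\begin{proposition}\label{prop:degree}\leavevmode
\begin{enumerate}
\item For all $n\ge0$,
\[
d_+[J_{W,n+1}]\le\tfrac14\rho_\omega n(n+2)+\tfrac12\xi_\omega n+M_n,
\]
with equality if and only if $d_+[g_0+\dots+g_n]=M_n$.
\item Let $u>0$. All Jones slopes of $W$ are at most $\rho_\omega+4u$. If $\hat\tau$ is regular, or if the maximum defining $\eta(2n-1)$ is attained by only one $i$, then the Jones pair of $W$ at $n$ is
\[
\bigl(\rho_\omega+4u,\ \xi_\omega-2u+2\eta(2n-1)\bigr).
\]
\item Let $d_+[g_k]$ be bounded above. All Jones slopes of $W$ are at most $\rho_\omega$. The Jones pair of $W$ is $(\rho_\omega,\xi_\omega)$ at every $n$ if $\hat\tau$ is regular or $\sum g_k$ has a nonzero limit, and at some $n$ if $\sum g_k$ diverges.
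\end{enumerate}
\end{proposition}

\subsection{Computations of colored Jones polynomials}

Write $t=q^{-1}$ and $(t)_n=\prod_{i=1}^n(1-t^i)$. We expand rational functions in descending powers of $q$ and take limits $t$--adically. The symbol $O(q^D)$ denotes a series of degree at most $D$. Note that
\begin{equation}\label{eq:fact}
[n]!=q^{n(n-1)/4}(t)_n(1-t)^{-n}.
\end{equation}

We use the evaluations of Masbaum and Vogel \cite{MV}. The theta graph with colors $i+j$, $j+k$, $k+i$ has the value
\[
\langle i+j,j+k,k+i\rangle=(-1)^{i+j+k}\frac{[i+j+k+1]!\,[i]!\,[j]!\,[k]!}{[i+j]!\,[j+k]!\,[k+i]!},
\]
whose degree is a quarter of the sum of the colors. For a colored tetrahedron let $a_1,\dots,a_4$ be the half-sums of the colors at the vertices, and $b_1,b_2,b_3$ the half-sums along the $4$--cycles. Its value is
\begin{equation}\label{eq:tet}
\Tet=\frac{\prod_{i,j}[b_i-a_j]!}{\prod_{\text{edges}}[\text{color}]!}
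\sum_{\max a_j\le z\le\min b_i}\frac{(-1)^z[z+1]!}{\prod_i[b_i-z]!\prod_j[z-a_j]!}.
\end{equation}
Passing from $z$ to $z+1$ raises the degree of the summand by $b_1+b_2+b_3-3z-1>0$. So the last summand dominates, and \eqref{eq:fact} gives
\begin{equation}\label{eq:tetdeg}
d_+[\Tet]=\tfrac12\bigl(b_1-(b_2-b_1)(b_3-b_1)\bigr)\qquad\text{if }b_1=\min b_i.
\end{equation}
This is a rewriting of the formula of \cite{GV}; see \cite[Lemma 2.14]{BMT}.

For $0\le j,k\le n$ let $\Tet_n(j,k)$ be the tetrahedron with two opposite edges colored $2j,2k$ and the other edges colored $n$, and put
\[
R_n(j,k)=\frac{(-1)^n[n+1]\,\Tet_n(j,k)}{\langle n,n,2j\rangle\langle n,n,2k\rangle}.
\]
In this notation \cite[Proposition 2.10]{BMT} states that
\begin{equation}\label{eq:state}
J_{W,n+1}=\frac1{[n+1]}\sum_{j,k=0}^n[2j+1]\,q^{-\omega j(j+1)}R_n(j,k)\,q^{-\tau k(k+1)}J_{K,2k+1}.
\end{equation}

\begin{lemma}\label{lem:R}\leavevmode
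\begin{enumerate}
\item $d_+[R_n(j,k)]=-\frac12e(e+1)$, where $e=\max(0,j+k-n)$.
\item $R_n(0,k)=1$ and $R_n(n,k)=(-1)^kq^{-k(k+1)/2}\dfrac{(t)_n(t)_{n+1}}{(t)_{n-k}(t)_{n+k+1}}$.
\item For fixed $j$ and $k$, $R_n(j,k)\to1$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $a$'s are $n+j,n+j,n+k,n+k$, and the $b$'s are $2n,n+j+k,n+j+k$. Thus (1) follows from \eqref{eq:tetdeg}. For $j=0$ or $j=n$ the sum \eqref{eq:tet} has one term. It gives $R_n(0,k)=1$ and $R_n(n,k)=(-1)^k[n]!\,[n+1]!/([n-k]!\,[n+k+1]!)$, which is (2). For $n\ge j+k$ the last summand of \eqref{eq:tet} contributes
\[
\frac{[n+1]\,[n-j]!\,[n-k]!\,[n+j+k+1]!}{[n-j-k]!\,[n+j+1]!\,[n+k+1]!}
\]
to $R_n(j,k)$. This tends to $1$ by \eqref{eq:fact}, and the other summands are lower in degree by more than $n-j-k$. This proves (3).
\end{proof}

We sum over $j$ first. The next lemma says that $J_{W,n+1}$ is then a small perturbation of a partial sum of $\sum g_k$.

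\begin{lemma}\label{lem:Gamma}
We have $J_{W,n+1}=A_n\sum_{k=0}^n\Gamma_{n,k}\,g_k$, where
\[
d_+[A_n]=\tfrac14\rho_\omega n(n+2)+\tfrac12\xi_\omega n,\qquad \Gamma_{n,k}=1+O(t).
\]
For fixed $k$, the series $\Gamma_{n,k}$ tends to a limit $\Gamma=1+O(t)$ independent of $k$.
\end{lemma}

\begin{proof}
Put $T_j=[2j+1]q^{-\omega j(j+1)}R_n(j,k)$.

If $\omega>0$, take $A_n=1/[n+1]$ and $\Gamma_{n,k}=\sum_jT_j$. By Lemma~\ref{lem:R}, $T_0=1$ and $d_+[T_j]\le-j^2$. Hence $\Gamma_{n,k}=1+O(t)$, and its limit is $\sum_{j\ge0}[2j+1]q^{-\omega j(j+1)}$.

If $\omega<0$, Lemma~\ref{lem:R}(1) gives
\[
d_+[T_j]-d_+[T_{j-1}]=1-2\omega j-\max(0,j+k-n)\ge j+1.
\]
So $\sum_jT_j=T_n(1+O(t^{n+1}))$. Take $A_n=q^{-\omega n(n+1)}[2n+1]/[n+1]$. The factor $(-1)^kq^{-k(k+1)/2}$ in $R_n(n,k)$ is part of $g_k$, and what remains is $\Gamma_{n,k}=1+O(t^{n-k+1})$. Its limit is $1$.
\end{proof}

\subsection{Computations of the maximum degrees}

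\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Put $\Sigma_n=\sum_{k\le n}\Gamma_{n,k}g_k$.

(1) By Lemma~\ref{lem:Gamma}, $\Sigma_n$ has degree at most $M_n$, and its coefficient of $q^{M_n}$ is that of $g_0+\dots+g_n$.

(2) We have
\begin{equation}\label{eq:degg}
d_+[g_k]=(\rho(2k+1)-\hat\tau)\,k(k+1)+\xi(2k+1)\,k+(\text{bounded}).
\end{equation}
Let $\pi$ be a period of $\rho,\xi,c$, and let $n$ be large. If $k\le n$ and $2k+1\notin\calO_K$, then $d_+[g_k]\le u'n^2$ for a constant $u'<u$. On each residue class of $k$ modulo $\pi$ with $2k+1\in\calO_K$, the degree is eventually strictly increasing and tends to infinity. So $M_n$ can be attained only at $k=n-i$ with $0\le i<\pi$ and $2k+1\in\calO_K$. There
\[
d_+[g_{n-i}]=un(n+1)+\bigl(\xi(2n+1-2i)-2ui\bigr)n+(\text{bounded}).
\]
Hence $M_n=un(n+1)+\eta(2n+1)n+(\text{bounded})$. If only one $i$ attains $\eta(2n+1)$, then only one $g_k$ has degree $M_n$, so equality holds in (1). It also holds if $\hat\tau$ is regular. Replacing $n+1$ by $n$ gives the assertions.

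(3) The sequence $M_n$ is eventually constant, so the bound on the slopes and the regular case follow from (1). It remains to bound $d_+[\Sigma_n]$ from below. If $\sum g_k$ converges to $\Theta\ne0$, then $\Sigma_n\to\Gamma\Theta\neq0$ by Lemma~\ref{lem:Gamma}, so $d_+[\Sigma_n]$ is eventually constant.

If $\sum g_k$ diverges, then $D=\limsup d_+[g_k]$ is an integer. Choose $k_0$ with $d_+[g_k]\le D$ for $k\ge k_0$, and let $\lambda_k$ be the coefficient of $q^D$ in $g_k$. Since $\sum_{k<k_0}\Gamma_{n,k}g_k$ converges, the coefficient of $q^D$ in $\Sigma_n$ is a constant plus $\lambda_{k_0}+\dots+\lambda_n$ for large $n$. Infinitely many $\lambda_k$ are nonzero, so this coefficient is nonzero for infinitely many $n$. Thus $d_+[\Sigma_n]$ is bounded on an infinite set, which gives the Jones pair $(\rho_\omega,\xi_\omega)$ on some residue class.
\end{proof}

\section{Computations of slopes and Euler characteristics}

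\subsection{Essential surfaces in two-bridge link exteriors}\label{ss:FH}

We use the following standard facts about a knot exterior cut into pieces by incompressible tori; compare \cite[Section 2]{KT} and \cite[Sections 4 and 5]{BMT}. An essential surface with no component parallel to the tori, and meeting them minimally, meets each piece in a possibly empty essential surface. Conversely, if a surface meets each piece in an essential surface, then the frontier of its regular neighborhood is essential. Slopes and ratios are unchanged by discarding tori, by taking parallel copies, and by passing to this frontier.

Let $k_1\cup k_2$ be a two-bridge link. Let $F$ be an essential surface in its exterior with boundary of slope $s_2\in\Q$ on $k_2$. Let $\alpha\ge0$ and $\beta>0$ be the numbers of times that $\partial F$ meets meridians of $k_1$ and $k_2$. If $\alpha>0$, let $s_1\in\Q$ be its slope on $k_1$. We need these results of Floyd--Hatcher \cite{FH} and Hoste--Shanahan \cite[Theorems 1 and 2]{HS}.
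\begin{enumerate}
\item[(F1)] The meridionally incompressible essential surfaces are exactly the orientable surfaces carried by the branched surfaces of minimal edge paths. If $\alpha>0$, then $F$ is meridionally incompressible, because it meets every meridian.
\item[(F2)] If $\alpha=0$, then $s_2$ is the slope of a carried surface with $\alpha=0$, since meridional compressions along $k_1$ preserve incompressibility and $s_2$. Such slopes are integers.
\item[(F3)] If $0<\alpha\ne\beta$, then $(s_1,s_2)=(z_1+y\beta/\alpha,\ z_2+y\alpha/\beta)$ with $y,z_1,z_2\in\Z$.
\end{enumerate}

Now form the satellite of a nontrivial knot $C$ with pattern $k_2\subset E(k_1)$ and $\tau$ full twists, and let $l$ be the linking number of $k_1$ and $k_2$. For $\alpha>0$ the surface $F$ has slope $\tau+1/s_1$ on $\partial E(C)$ and slope $s_2+l^2\tau$ on the satellite. It meets a meridian of $C$ in $|s_1|\alpha$ points. So gluing copies of $F$ to a surface of ratio $x$ in $E(C)$ gives a surface of ratio
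\begin{equation}\label{eq:glue}
\bigl(\chi(F)+|s_1|\alpha x\bigr)/\beta .
\end{equation}

\subsection{Essential surfaces in the exterior of $W^\tau_\omega(K)$}

The inclusions in the next proposition are the constructions of \cite[Sections 4 and 5]{BMT}.

\begin{proposition}\label{prop:surfaces}
We have $\xi_\omega\in X(W,\rho_\omega)$. For every rational $u>0$,
\[
X(W,\rho_\omega+4u)\ \supset\ \xi_\omega-2u+2X(K,\hat\tau+u),
\]
with equality if $\omega>0$.
\end{proposition}

\begin{proof}
We quote the surfaces for $\calL_{(4\omega-1)/8\omega}$ from \cite[Table 3.6]{BMT}. For $\omega>0$, a genus one Seifert surface of $W$ has slope $0$ and ratio $-1$. For $\omega<0$, the path $\gamma_6^-$ gives a surface disjoint from $k_1$ with slope $-4\omega$ and ratio $2\omega+1$. This is the first assertion.

For $\omega>0$, the path $\gamma_1^+$ carries surfaces with
\[
(s_1,s_2)=(2\beta/\alpha,\ 2\alpha/\beta),\qquad\chi=-\alpha-\beta\qquad(\alpha,\beta>0),
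\]
and we take $\alpha/\beta=2u$. For $\omega<0$, the path $\gamma_5^-$ carries surfaces with
\[
(s_1,s_2)=(2\beta/\alpha,\ 2\alpha/\beta-2-4\omega),\qquad\chi=-\alpha+2(1+\omega)\beta\qquad(\alpha>\beta>0),
\]
and we take $\alpha/\beta=2u+1$. In both cases the slope is $\hat\tau+u$ on $\partial E(K)$ and $\rho_\omega+4u$ on $W$, and \eqref{eq:glue} equals $\xi_\omega-2u+2x$. This gives the inclusion.

Let $\omega>0$. The complete list of slopes in \cite[Tables 3 and 4]{HS}, which includes the case $\alpha=\beta$, shows that a carried surface with $s_2>0$ comes from $\gamma_1^+$ and has $\alpha>0$. Cut an essential surface of slope $4u$ in $E(W)$ along $\partial E(K)$. By (F1) and (F2), its part in the link exterior is carried by $\gamma_1^+$ with $\alpha/\beta=2u$. Its part in $E(K)$ is therefore essential of slope $\tau+u$, and \eqref{eq:glue} gives the opposite inclusion.
\end{proof}

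\section{Strong Slope Conjecture for twisted generalized Whitehead doubles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Here $g_0=1$ and $d_+[g_k]<0$ for $k\ge1$, so $\hat\tau$ is regular. By Proposition~\ref{prop:degree}(3) every Jones pair of $W$ is $(\rho_\omega,\xi_\omega)$, and Proposition~\ref{prop:surfaces} gives the surface.

(2) Since $2u>2e_K=\max_{\calO_K}\xi-\min_{\calO_K}\xi$, the maximum in \eqref{eq:eta} is attained only by the smallest admissible $i$. By Proposition~\ref{prop:degree}(2), the only Jones slope of $W$ is $\rho_\omega+4u$. If $2n-1\in\calO_K$, the smallest $i$ is $0$, so the Jones pair at $n$ is $(\rho_\omega+4u,\ \xi_\omega-2u+2\xi(2n-1))$. All the assertions now follow from Proposition~\ref{prop:surfaces}, because $\hat\tau+u=\rho_K$.

For the last statement, note that only finitely many $\hat\tau\in\frac12\Z$ lie in $[\rho_K-e_K,\bar\rho_K]$.
\end{proof}

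\begin{proof}[Proof of Theorem~\ref{thm:all}]
Under the Sign Condition and for $\omega>0$, all $g_k$ have positive leading coefficient, so $\hat\tau$ is regular. We prove the other assertions in two cases.

\smallskip\noindent\textbf{Case 1: $u>0$.}
As $\xi(m)$ is maximal, $\eta(m)=\xi(m)$, and only $i=0$ attains it. By Propositions~\ref{prop:degree}(2) and \ref{prop:surfaces}, the Jones slope of $W$ at $n=(m+1)/2$ is the largest one, and $W$ satisfies $SS(n)$. If $\hat\tau$ is regular, there is no other Jones slope. The series $\sum g_k$ diverges in this case.

\smallskip\noindent\textbf{Case 2: $u\le0$.}
Since $E(K)$ contains no essential disk, $SS(m)$ implies $\xi(m)\le0$. By \eqref{eq:degg}, $d_+[g_k]$ is bounded above. Both assertions follow from Proposition~\ref{prop:degree}(3) and $\xi_\omega\in X(W,\rho_\omega)$.
\end{proof}

\section{Proof of Corollary~\ref{cor:iterate}}

Let $K_{p,r}$ be the $(p,r)$--cable of $K$, where $r\ge2$. The next two lemmas follow the methods of \cite{KT,KT2,BMT2}. We need them again in Section~\ref{sec:examples}.

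\begin{lemma}\label{lem:opdeg}\leavevmode
\begin{enumerate}
\item If $K'$ and $K''$ have Jones pairs $(\rho',\xi')$ and $(\rho'',\xi'')$ at $n$, then $K'\#K''$ has Jones pair $(\rho'+\rho'',\xi'+\xi''-1)$ at $n$.
\item Suppose that $\rho(n)=\rho$ is constant and that $\rho-p/r>\frac12(\max\xi-\min\xi)$. Then the Jones pair of $K_{p,r}$ at $n$ is
\[
\bigl(r^2\rho,\ r\,\xi(r(n-1)+1)-(r-1)(r\rho-p)\bigr).
\]
The same holds if only odd colors are considered throughout.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $J_{K'\#K'',n}=J_{K',n}J_{K'',n}/[n]$. For (2) we use the cabling formula \cite[(3.2)]{KT}, in which $J_{K,-m}=-J_{K,m}$:
\begin{equation}\label{eq:cable}
J_{K_{p,r},n}=q^{pr(n^2-1)/4}\sum_{m}q^{-p(m^2-1)/(4r)}J_{K,m}.
\end{equation}
Here $m=rj+1$ with $j=1-n,3-n,\dots,n-1$, so $m$ is odd if $n$ is. Up to a bounded error, a summand has degree $\frac14(\rho-p/r)m^2+\frac12\xi(|m|)|m|$. All summands except $m=r(n-1)+1$ have $|m|\le r(n-1)-1$. By the hypothesis, that summand alone has the largest degree for large $n$. Substituting it gives the pair.
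\end{proof}

\begin{lemma}\label{lem:opsurf}
For nontrivial knots and $s\in\Q$,
\begin{align*}
X(K'\#K'',s)&=\bigcup_{s'+s''=s}\bigl(X(K',s')+X(K'',s'')-1\bigr),\\
X(K_{p,r},r^2s)&=rX(K,s)-(r-1)|rs-p|\qquad(s\ne p/r).
\end{align*}
\end{lemma}

\begin{proof}
The exterior is the union of the companion exteriors and a Seifert fibered space, namely a composing space or a cable space. Its fibers have slope $\infty$, respectively $pr$, on the new knot. An essential surface in it with any other slope is horizontal, and horizontal surfaces exist with all slopes allowed by homology \cite{HatN}.

In the composing space, a horizontal surface with $w$ sheets has Euler characteristic $-w$. It has $w$ sheets on each companion, and its slopes satisfy $s=s'+s''$. In the cable space, a horizontal surface with $w$ sheets and slope $r^2s$ has $rw$ sheets and slope $s$ on the companion. It covers the base orbifold, which has Euler characteristic $1/r-1$, with degree $wr|rs-p|$. Adding Euler characteristics gives both formulas.
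\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iterate}]
Let $\mathcal K$ be the set of nontrivial knots with these properties.
\begin{enumerate}
\item[(i)] The Jones pair $(\rho,\xi)$ is the same at all odd $n$, $\rho\in\Z$, and $SS(1)$ holds.
\item[(ii)] For every odd $n\geq 3$, $q^{-\rho(n^2-1)/4}J_{K,n}$ has degree at most $0$ and nonnegative constant term.
\end{enumerate}
Nontrivial $B$--adequate knots and torus knots satisfy (i) and the Sign Condition. For them $d_+[J_{K,n}]=\frac14\rho(n^2-1)+\frac12\xi(n-1)$ for all odd $n$, with $\xi\le0$ \cite{KT,BMT2}. So they lie in $\mathcal K$. By Lemmas~\ref{lem:opdeg} and \ref{lem:opsurf} and the product formula, $\mathcal K$ is closed under connected sum. Let $K\in\mathcal K$.

\emph{Cables.} Let $n\ge3$ be odd. By (ii), a summand of \eqref{eq:cable} has degree at most $\frac14(\rho-p/r)(m^2-1)$. If $p/r>\rho$, the sum is $1+O(t)$. So $K_{p,r}$ satisfies (ii) and has Jones pair $(pr,0)$, which the cabling annulus realizes. If $p/r<\rho$, the two lemmas give (i), and (ii) follows from $m^2-1<r^2(n^2-1)$.

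\emph{Doubles.} We have $e_K=0$, and $\bar\rho_K=\rho$ by (ii). So Theorem~\ref{thm:main} applies unless $\hat\tau=\rho$. In that case (ii) shows that $M_n=0$ and that $\hat\tau$ is regular, so Proposition~\ref{prop:degree}(3) applies. In all cases $W$ has a constant Jones pair with integral slope $\rho_\omega+4u_+$, where $u_+=\max(u,0)$, and satisfies $SS(1)$. Thus it satisfies (i) and the Strong Slope Conjecture. Finally $M_n\le u_+n(n+1)$ by (ii), and $\xi_\omega<0$. So Proposition~\ref{prop:degree}(1) gives $d_+[J_{W,n+1}]<\frac14(\rho_\omega+4u_+)n(n+2)$ for $n\ge1$, and $W\in\mathcal K$.
\end{proof}

\section{Whitehead doubles that violate the Strong Slope Conjecture}\label{sec:examples}

Let $\sigma_1,\sigma_2$ be the positive generators of the $3$--braid group, and let $\Delta=\sigma_1\sigma_2\sigma_1$. For a braid $B$ let $B(C)$ be the satellite of $C$ whose pattern is the closure of $B$. We take $8_{20}$ to be the closure of $\sigma_1^3\sigma_2^{-1}\sigma_1^{-3}\sigma_2^{-1}$. Since $\sigma_2^{-1}=\sigma_1\Delta^{-1}\sigma_1$, this braid is conjugate to $\sigma_1^7\Delta^{-3}$, and $\sigma_1\sigma_2^{-1}\Delta^8$ is conjugate to $\sigma_1^3\Delta^7$. Put
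\[
K_0=(\sigma_1^3\Delta^7)(8_{20}).
\]

\begin{proposition}\label{prop:K0}
The Jones pair of $K_0$ at $N$ is $(\frac{147}4,-2)$ if $N\equiv1\pmod4$, and $(\frac{147}4,-\frac74)$ otherwise. Moreover $X(K_0,\frac{147}4)=\{-\frac74\}$.
\end{proposition}

\subsection{Computations of the maximum degrees}

Put $\theta_n=q^{n(n+2)/4}$.

\begin{lemma}\label{lem:braid}
Let $B=\sigma_1^\kappa\Delta^\nu$ with $\kappa\ge3$ and $\kappa,\nu$ odd. Then $J_{B(C),n+1}=\sum_mc_{n,m}J_{C,m+1}$, where $0\le m\le3n$ and $m\equiv n\pmod 2$. With $d=|m-n|/2$,
\[
c_{n,m}=(-1)^n\,\theta_n^{2\kappa+9\nu/2}\,\theta_m^{-\nu/2}\,q^{-\kappa d(d+1)/2}\,\Phi_{n,m}\bigl(1+O(t^{2d+2})\bigr),
\]
where
\[
\Phi_{n,m}=\begin{cases}
(-1)^dq^{-(n-d)(d+1)/2}\,\dfrac{(t)_{2d+1}(t)_n}{(t)_d(t)_{n+d+1}}&(m\ge n),\\[3mm]
q^{-(n-2d)(d+1)/2}\,\dfrac{(t)_{2d+1}(t)_{n-d}}{(t)_d(t)_{n+1}}&(m\le n).
\end{cases}
\]
\end{lemma}

\begin{proof}
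We use the fusion, twist and recoupling rules of \cite{MV}. Let $H_m$ be the skein space with three inputs colored $n$ and one output colored $m$. Fusing the three strands and correcting the framing by the writhe gives $c_{n,m}=\theta_n^{\kappa+3\nu}\operatorname{tr}(B|H_m)$.

The space $H_m$ has bases $v_i$ and $v_i'$, with $d\le i\le\min(n,\frac{n+m}2)$, in which the first two, respectively the last two, inputs are fused to the color $2i$. A positive half twist at a vertex with inputs $y,z$ and output $w$ acts by $(-1)^{(y+z-w)/2}(\theta_y\theta_z/\theta_w)^{1/2}$. Hence $\sigma_1v_i=(-1)^{n-i}\theta_nq^{-i(i+1)/2}v_i$, and $\Delta$ interchanges $v_i$ and $v_i'$ up to the factor $(-1)^{(3n-m)/2}\theta_n^{3/2}\theta_m^{-1/2}$. The coefficient of $v_i$ in $v_i'$ is
\[
F_i=\frac{[2i+1]\Tet}{\langle n,n,2i\rangle\langle2i,n,m\rangle},
\]
where the pairs of opposite edges are colored $(2i,2i)$, $(n,n)$, $(n,m)$. Therefore
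\[
c_{n,m}=(-1)^{(3n-m)/2}\,\theta_n^{2\kappa+9\nu/2}\theta_m^{-\nu/2}\sum_{i}(-1)^{n-i}q^{-\kappa i(i+1)/2}F_i.
\]
For $i=d$ the sum \eqref{eq:tet} has one term, and
\[
F_d=(-1)^{n+d}\frac{[2d+1]!\,[n]!}{[d]!\,[n+d+1]!}\quad(m\ge n),\qquad
F_d=(-1)^n\frac{[2d+1]!\,[n-d]!}{[d]!\,[n+1]!}\quad(m\le n).
\]
By \eqref{eq:fact} this gives the stated main term.

For general $i$ the three $b$'s are $b=(3n+m)/2$, $b-z_i$ and $b-z_i+d$. Here $z_i=z_d-2(i-d)$, and $z_d\ge0$ is $n-d$ or $n-2d$ in the two cases. By \eqref{eq:tetdeg}, $d_+[F_i]=-\frac12z_i(d+1)$ if $z_i\ge0$, and $d_+[F_i]\le0$ otherwise. Thus $d_+[F_i]\le d_+[F_d]+(i-d)(d+1)$. For $i>d$ we also have $\frac\kappa2(i(i+1)-d(d+1))\ge3(i-d)(d+1)$. So these terms are lower in degree than the main term by at least $2d+2$.
\end{proof}

Let $\varepsilon(L)=0,1,1,0,-1,-1$ for $L\equiv0,1,\dots,5\pmod6$, and put $\Psi=q^{-1/6}(t)_\infty/(1-t)$. Below, $c_0$ denotes a sufficiently large absolute constant.

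\begin{lemma}\label{lem:820}
For all $L\ge1$,
\[
J_{8_{20},L}=(-1)^{L-1}q^{\frac23L^2-\frac12L}\bigl(\varepsilon(L)\Psi+O(q^{c_0-L/3})\bigr).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:braid} with $(\kappa,\nu)=(7,-3)$, $n=L-1$ and $J_{C,m+1}=[m+1]$. The terms with $m<n$ have degree at most $\frac12(L^2-1)$. The term with $m=n+2d$, $0\le d\le n$, is $(-1)^{n+d}q^{E(d)}(1-t)^{-1}(1+O(t^{d+1}))$, where
\[
E(d)=\tfrac12(L^2-1)+dL-\tfrac32d(d+1)
=\tfrac23L^2-\tfrac12L-\tfrac18-\tfrac32\bigl(d+\tfrac12-\tfrac L3\bigr)^2 .
\]
For integers $d<0$ or $d>n$ we have $E(d)\le\frac12(L^2-1)$. Both $\frac12(L^2-1)$ and $\max_d(E(d)-d)$ are at most $\frac23L^2-\frac56L+c_0$. So, within the stated error, we may discard the terms with $m<n$ and the corrections $O(t^{d+1})$, and sum over all $d\in\Z$. It remains to note that
\[
\sum_{d\in\Z}(-1)^dq^{-\frac32(d+\frac12-\frac L3)^2}=\varepsilon(L)\,q^{-1/24}(t)_\infty .
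\]
For $L=1,2$ this is Euler's pentagonal number theorem. For $L=0$ the terms cancel in pairs. Replacing $L$ by $L+3$ changes the sign of both sides.
\end{proof}

\begin{proof}[Proof of the first assertion of Proposition~\ref{prop:K0}]
Apply Lemma~\ref{lem:braid} with $(\kappa,\nu)=(3,7)$, $n=N-1$ and $m=L-1$, and insert Lemma~\ref{lem:820}. We compute modulo terms of degree at most $\frac{147}{16}N^2-\frac98N+c_0$, which we call negligible.

For $L>N$ we have $d_+[c_{n,m}]=9(N^2-1)-(L^2-1)+\frac12n(n+1)-\frac12d(d+1)$. So the corresponding term has degree at most $(9+\frac16)N^2+c_0$. It is negligible, because $\frac{147}{16}=9+\frac3{16}$.

For $L\le N$ we have $d=(N-L)/2$, and the term is
\[
q^{U(L)-8}\bigl(\varepsilon(L)\Psi+O(q^{c_0-L/3})\bigr)
\Bigl(1-\frac{t^{d+1}}{1-t}+O(t^{N-L})+O(t^{n/2})\Bigr),
\]
where $U(L)=9N^2-\frac12N+\frac12(N-1)L-\frac13L^2$. For every real $y$,
\begin{equation}\label{eq:square}
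U(L)+yL=9N^2-\tfrac12N+\tfrac3{16}(N-1+2y)^2-\tfrac13\bigl(L-\tfrac34(N-1+2y)\bigr)^2.
\end{equation}
Taking $y=-\frac13$, $1$ and $0$ shows that the three error terms are negligible. In the two remaining sums we may let $L$ run over all integers congruent to $N$ modulo $2$, since the added terms have degree at most $(9+\frac16)N^2+c_0$. Put
\[
\vartheta(z)=\sum_{L\equiv N\ (2)}\varepsilon(L)\,q^{-(L-z)^2/3}.
\]
By \eqref{eq:square} with $y=0$ and $y=\frac12$, up to negligible terms $J_{K_0,N}$ equals
\[
q^{\frac{147}{16}N^2-8}\,\Psi\Bigl(q^{-\frac78N+\frac3{16}}\,\vartheta\bigl(\tfrac34(N-1)\bigr)
-\frac t{1-t}\,q^{-N}\,\vartheta\bigl(\tfrac34N\bigr)\Bigr).
\]

The function $\vartheta$ is odd and $6$--periodic, so $\vartheta(z)=0$ for $z\in3\Z$. The integers $L$ that contribute to it are those congruent to $\pm1$ modulo $6$ if $N$ is odd, and to $\pm2$ if $N$ is even. The midpoints between consecutive ones are the multiples of $3$. So for $z\notin3\Z$ exactly one of them is nearest to $z$, and $\vartheta(z)$ is nonzero with degree in $[-\frac43,0]$.

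If $N\not\equiv1\pmod4$, then $\frac34(N-1)\notin3\Z$, and the linear term of the degree is $-\frac78N$. If $N\equiv1\pmod 4$, the first summand vanishes while $\frac34N\notin3\Z$, and the linear term is $-N$.
\end{proof}

\subsection{Computations of slopes and Euler characteristics}

Let $P$ be the $(-2,3,7)$--pretzel knot. Its Jones pair is $(\frac{37}2,-\frac12)$ at every $n$ \cite{G1,KT}. Both $P$ and $8_{20}$ are Montesinos knots with three tangles. So their exteriors contain no closed essential surface \cite{Oe}, and hence none with meridional boundary \cite[Theorem 2.0.3]{CGLS}. By \cite{HO,Du} (see \cite{G1,KT} for the signs),
\[
bs(8_{20})=\{-10,0,\tfrac83\},\qquad bs(P)=\{0,16,\tfrac{37}2,20\}.
\]
The slopes $16$ and $20$ of $P$ are those of essential punctured tori \cite{HO,Wu}. Thus $-1$ lies in $X(P,16)$ and in $X(P,20)$.

\begin{lemma}\label{lem:HO}
We have $X(8_{20},\frac83)=\{-1\}$ and $X(P,\frac{37}2)=\{-\frac12\}$. For $s\neq\frac{37}2$, all elements of $X(P,s)$ are at most $-1$.
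\end{lemma}

\begin{proof}
The ratio of a surface is a weighted mean of the ratios of its components, so it suffices to treat connected surfaces. Up to mirror image the two knots have tangles $(-\frac12,\frac13,-\frac13)$ and $(-\frac12,\frac13,\frac17)$. By \cite{HO}, an essential surface of finite slope comes from a system of three edgepaths of type I, II or III. We use the formulas for slopes and ratios in \cite{HO,IM}. Types II and III have integral slopes. Their ratios are at most $-1$, because each edgepath has length at least $1$.

In type I the edgepaths end at points $(1-1/w,\ h_i/w)$ of the Hatcher--Oertel diagram, with $w>1$ and $h_1+h_2+h_3=0$. The ratio is $3-w-\ell_1-\ell_2-\ell_3$. Here, for a tangle $\pm1/m$, the pair $(\pm h_i,\ell_i)$ is one of
\[
\Bigl(\frac{w-1}{m-1},\frac{m-w}{m-1}\Bigr),\quad(1,\ m-w)\qquad(w\le m),\qquad\quad
\Bigl(\frac wm,\frac{m-w}m\Bigr)\qquad(w\ge m).
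\]
These correspond to the path toward $\langle0\rangle$, the path toward $\langle\pm1\rangle$, and the constant path.

For $8_{20}$ the only solution is $w=\frac53$, $h=(-\frac23,1,-\frac13)$, with ratio $-1$. For $P$ there are two. The first is $w=6$, $h=(-3,2,1)$, with ratio $-1$; it has no fractional edge, so its slope is integral. The second is $w=\frac52$, $h=(-\frac54,1,\frac14)$, with ratio $-\frac12$; it must account for the slope $\frac{37}2$.
\end{proof}

\begin{proof}[Proof of the second assertion of Proposition~\ref{prop:K0}]
The closure $k_2$ of $\sigma_1\sigma_2^{-1}$ and its axis $k_1$ form the amphichiral link $6^2_2=\calL_{3/10}$; see \cite{Hi}. So $K_0$ is a satellite as in Subsection~\ref{ss:FH}, with $l=3$ and $\tau=4$. Let $S\subset E(K_0)$ be essential of slope $\frac{147}4$, and let $F$ be its part in the link exterior. Then $s_2=\frac34$, so $\alpha>0$ by (F2). As $4+1/s_1\in bs(8_{20})$, we have $s_1\in\{-\frac1{14},-\frac14,-\frac34\}$.

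If $\alpha\ne\beta$, then (F3) gives $(s_1-z_1)(s_2-z_2)=y^2$. This is impossible, since the left side has negative $2$--adic valuation. So $\alpha=\beta$, and $F$ comes from a minimal edge path from $\frac10$ to $\frac3{10}$ in the Farey diagram. There are three:
\[
\tfrac10,\tfrac11,\tfrac12,\tfrac13,\tfrac3{10};\qquad
\tfrac10,\tfrac01,\tfrac14,\tfrac27,\tfrac3{10};\qquad
\tfrac10,\tfrac01,\tfrac13,\tfrac3{10}.
\]
The framing correction \cite[(1)]{HS} is zero for this link. By \cite[Lemma 3 and Table 1]{HS}, the first two paths give the slopes $(3,3)$ and $(-3,-3)$. The third has one edge of type $C$ and gives the slopes $(s,-s)$ for all rational $s\in[-1,1]$. Hence $F$ comes from the third path, and $s_1=-\frac34$.

Each edge contributes $\beta$ saddles, so $\chi(F)=2\beta-3\beta$ by \cite[Lemma 3.5]{BMT}. The rest of $S$ has slope $\frac83$ in $E(8_{20})$, and so has ratio $-1$ by Lemma~\ref{lem:HO}. By \eqref{eq:glue}, the ratio of $S$ is $-1-\frac34$. Conversely, such an $F$ exists by (F1), and gluing produces such an $S$.
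\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of \textup{(2)}]
Let $K'=W^0_1(K_0)$. Here $u=\frac{147}4>e_{K_0}=\frac18$. By Propositions~\ref{prop:degree}(2) and \ref{prop:K0}, the Jones pair of $K'$ at $n$ is $(147,-78)$ for even $n$ and $(147,-79)$ for odd $n$. By Proposition~\ref{prop:surfaces}, $X(K',147)=\{-78\}$. So $K'$ satisfies $SS(n)$ exactly for even $n$. Since $e_{K'}=0$, Theorem~\ref{thm:main}(2) shows that $W^\tau_\omega(K')$ satisfies no $SS(n)$ if $\omega>0$ and $\tau<147$.
\end{proof}

For (1) we construct a knot for which the set of ratios at the Jones slope has a wide gap. The value $\xi(3)$ will lie in the gap, and $\xi(1)$ will be a ratio below it.

\begin{proof}[Proof of \textup{(1)}]
Let $Q$ be the connected sum of eight copies of $P$. Its Jones pair is $(148,-11)$ at every $n$. Since $5\cdot20+3\cdot16=148$, Lemmas~\ref{lem:opsurf} and \ref{lem:HO} give
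\begin{equation}\label{eq:Q}
-15\in X(Q,148)\subset\{-11\}\cup(-\infty,-11-\tfrac12].
\end{equation}
Put $(C_i,\rho_i,x_i)=(K_0,\frac{147}4,-\frac74)$ for $i=1,2,3$, and $(C_4,\rho_4,x_4)=(Q,148,-11)$. Let $K$ be the connected sum of the four cables $(C_i)_{p_i,r_i}$, where
\[
r_1\equiv r_2\equiv7\pmod{16},\qquad r_3=2,\qquad r_4=(r_1+r_2+2)/16 .
\]

We first choose $r_1,r_2$. The sets $D_i=\{s-\rho_i\mid s\in bs(C_i)\cap\Q\}$ are finite. For each nonzero $(\delta_1,\dots,\delta_4)\in\prod D_i$, the sum $\sum\delta_ir_i^2$ is a nonzero polynomial in $r_1,r_2$. Indeed, its coefficient of $r_1r_2$ vanishes only if $\delta_4=0$, and then it is $\delta_1r_1^2+\delta_2r_2^2+4\delta_3$. So we may take $r_1,r_2$ arbitrarily large with all these sums nonzero.

Next take $p_i$, coprime to $r_i$, so negative that Lemma~\ref{lem:opdeg}(2) applies. Then $K$ has the unique Jones slope $\rho=\sum r_i^2\rho_i$. By Lemma~\ref{lem:opsurf}, a finite boundary slope of the $i$th cable is $p_ir_i$ or lies in $r_i^2(\rho_i+D_i)$. If the $p_i$ are sufficiently negative, a sum of four such slopes that involves some $p_ir_i$ is less than $\rho$. By the choice of $r_1,r_2$, the only way to write $\rho$ as a sum of boundary slopes of the four cables is then $\sum r_i^2\rho_i$.

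Put $x=\sum_i\bigl(r_ix_i-(r_i-1)(r_i\rho_i-p_i)\bigr)-3$. Lemma~\ref{lem:opsurf} and Proposition~\ref{prop:K0} give $X(K,\rho)=x+r_4(X(Q,148)+11)$. By \eqref{eq:Q},
\begin{equation}\label{eq:gap}
x-4r_4\in X(K,\rho),\qquad X(K,\rho)\cap(x-\tfrac12r_4,\ x)=\emptyset .
\end{equation}
By Lemma~\ref{lem:opdeg} and Proposition~\ref{prop:K0}, the value $\xi(n)$ for $K$ is obtained from $x$ by subtracting $r_i/4$ for each $i\le3$ with $r_i(n-1)\equiv0\pmod4$. Thus
\[
\xi(n)=x-4r_4\quad(n\equiv1\bmod4),\qquad \xi(n)=x-\tfrac12\quad(n\equiv3\bmod4).
\]
By \eqref{eq:gap}, $K$ satisfies $SS(1)$.

Finally let $\omega>0$, and let $\tau$ be an integer such that $u=\rho-\tau$ satisfies $0<u<(r_4-1)/4$. For large $r_4$ there are at least $\ell$ consecutive such integers. In \eqref{eq:eta} we have $\eta(m)=x-\frac12$ for $m\equiv3\pmod 4$, attained only by $i=0$. For $m\equiv1\pmod4$ we have $\eta(m)=x-\frac12-2u$, attained only by $i=1$. Both values lie in the gap in \eqref{eq:gap}. By Proposition~\ref{prop:degree}(2), the Jones pair of $W$ at $n$ is $(4u,\ -1-2u+2\eta(2n-1))$. By Proposition~\ref{prop:surfaces}, $X(W,4u)=-1-2u+2X(K,\rho)$. Hence $W$ satisfies $SS(n)$ for no $n$.
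\end{proof}

\begin{thebibliography}{99}

\bibitem{BMT} K. L. Baker, K. Motegi and T. Takata, \emph{The Strong Slope Conjecture for twisted generalized Whitehead doubles}, Quantum Topol. 11 (2020). Numbering refers to arXiv:1811.11673.

\bibitem{BMT2} K. L. Baker, K. Motegi and T. Takata, \emph{The strong slope conjecture for cablings and connected sums}, New York J. Math. 27 (2021); arXiv:1809.01039.

\bibitem{BMT3} K. L. Baker, K. Motegi and T. Takata, \emph{The Strong Slope Conjecture and crossing numbers for Mazur doubles of knots}, arXiv:2204.05725.

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987).

\bibitem{Du} N. M. Dunfield, \emph{A table of boundary slopes of Montesinos knots}, Topology 40 (2001).

\bibitem{FH} W. Floyd and A. Hatcher, \emph{The space of incompressible surfaces in a 2-bridge link complement}, Trans. Amer. Math. Soc. 305 (1988).

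\bibitem{FKP} D. Futer, E. Kalfagianni and J. S. Purcell, \emph{Slopes and colored Jones polynomials of adequate knots}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem{G1} S. Garoufalidis, \emph{The Jones slopes of a knot}, Quantum Topol. 2 (2011).

\bibitem{G2} S. Garoufalidis, \emph{The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial}, Electron. J. Combin. 18 (2011).

\bibitem{GL} S. Garoufalidis and T. T. Q. L\^e, \emph{The colored Jones function is $q$-holonomic}, Geom. Topol. 9 (2005).

\bibitem{GLV} S. Garoufalidis, C. R. S. Lee and R. van der Veen, \emph{The Slope Conjecture for Montesinos knots}, arXiv:1807.00957.

\bibitem{GV} S. Garoufalidis and R. van der Veen, \emph{Quadratic integer programming and the slope conjecture}, New York J. Math. 22 (2016).

\bibitem{Hat} A. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. 99 (1982).

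\bibitem{HatN} A. Hatcher, \emph{Notes on basic 3-manifold topology}.

\bibitem{HO} A. Hatcher and U. Oertel, \emph{Boundary slopes for Montesinos knots}, Topology 28 (1989).

\bibitem{Hi} E. Hironaka, \emph{Small dilatation mapping classes coming from the simplest hyperbolic braid}, Algebr. Geom. Topol. 10 (2010).

\bibitem{HS} J. Hoste and P. D. Shanahan, \emph{Computing boundary slopes of 2-bridge links}, Math. Comp. 76 (2007). Numbering refers to arXiv:math/0505442.

\bibitem{IM} K. Ichihara and S. Mizushima, \emph{Bounds on numerical boundary slopes for Montesinos knots}, Hiroshima Math. J. 37 (2007); arXiv:math/0503190.

\bibitem{KT} E. Kalfagianni and A. T. Tran, \emph{Knot cabling and the degree of the colored Jones polynomial}, New York J. Math. 21 (2015), 905--941.

\bibitem{KT2} E. Kalfagianni and A. T. Tran, \emph{Knot cabling and the degree of the colored Jones polynomial II}, arXiv:1501.04614.

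\bibitem{LV} C. R. S. Lee and R. van der Veen, \emph{Slopes for pretzel knots}, New York J. Math. 22 (2016).

\bibitem{LV2} C. R. S. Lee and R. van der Veen, \emph{Cancellations in the degree of the colored Jones polynomial}, arXiv:2006.01303.

\bibitem{Li} W. B. R. Lickorish, \emph{An introduction to knot theory}, Grad. Texts in Math. 175, Springer, 1997.

\bibitem{MV} G. Masbaum and P. Vogel, \emph{3-valent graphs and the Kauffman bracket}, Pacific J. Math. 164 (1994).

\bibitem{Oe} U. Oertel, \emph{Closed incompressible surfaces in complements of star links}, Pacific J. Math. 111 (1984).

\bibitem{Wu} Y.-Q. Wu, \emph{The classification of toroidal Dehn surgeries on Montesinos knots}, arXiv:math/0610870.

\end{thebibliography}

\end{document}
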